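\documentclass[reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\NHilb}{NHilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\AH}{AH}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Wt}{\mathrm W}
\newcommand{\mx}{\mathsf x}
\newcommand{\my}{\mathsf y}
\newcommand{\mz}{\mathsf z}

\title{D-critical locus structure on the Hilbert schemes of threefolds in arbitrary characteristic}
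\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katz and Shi constructed a d-critical locus structure on the Hilbert schemes of points of local $\mathbb P^2$ and of the local Hirzebruch surfaces over $\mathbb C$. We extend their construction to all local surfaces in all characteristics. In characteristic $p$ we then determine exactly which smooth quasi-projective threefolds have such a structure on all of their Hilbert schemes of points. A trivial canonical bundle is not enough: a projective Calabi-Yau threefold has this property if and only if its Artin-Mazur height is infinite.
\end{abstract}

\maketitle

\section{Introduction}

Donaldson-Thomas (DT) theory \cite{Tho00} counts sheaves on a Calabi-Yau threefold. Its refinements rest on writing the moduli space locally as the critical locus of a function, with the functions compatible on overlaps. Joyce \cite{Joy15} made this compatibility precise in the notion of a d-critical locus. Together with an orientation, it is the input for the motivic DT invariants of \cite{BJM19}.

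The basic example is $\Hilb^n(\A^3)$, the critical locus of $W=\tr([\mx,\my]\mz)$ on the noncommutative Hilbert scheme \cite{BBS13}. Katz and Shi \cite{KS20} glued copies of this chart to obtain a d-critical locus structure on $\Hilb^n(\omega_S)$ over $\mathbb C$, for $S=\mathbb P^2$ and for Hirzebruch surfaces, and they recovered the motives of \cite{BBS13} from it.

In characteristic zero, existence is now known for every threefold with a nowhere vanishing $3$-form. The stack of finite length sheaves is $(-1)$-shifted symplectic \cite{PTVV13,BD21}, hence d-critical by the Darboux theorem \cite{BBJ19,BBBJ15}, and the structure pulls back to the Hilbert scheme. It is compared with the explicit charts in \cite{KS22,RS21}.

Joyce's definition also makes sense in characteristic $p$, but this route to it does not carry over directly. Fu \cite{Fu25} proved a Darboux theorem in characteristic $p>2$ for shifted symplectic forms with an additional infinitesimal structure, and conjectured that the form on the moduli of perfect complexes on a Calabi-Yau threefold has one.

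In this paper we answer the existence question for Hilbert schemes of points in characteristic $p$. Let $\cC$ be the Cartier operator, and let $Z_j\Omega^2_X$ be the sheaf of $2$-forms $\eta$ such that $\eta,\cC\eta,\dots,\cC^{j-1}\eta$ are all closed.

\begin{definition}
Let $j\ge1$. A smooth threefold $X$ in characteristic $p$ is \emph{$j$-exact} if $\Omega^2_X/Z_j\Omega_X^2$ has a global section $\eta$ such that the $3$-form $d\eta$ vanishes nowhere.
\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth connected quasi-projective threefold over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item If $X$ is $j$-exact, then $\Hilb^n(X)$ has a d-critical locus structure for all $n<p^j$.
\item If $\Hilb^n(X)$ has a d-critical locus structure for one $n\ge p^{15j+21}$, then $X$ is $j$-exact.
\end{enumerate}
Hence $\Hilb^n(X)$ has a d-critical locus structure for all $n$, or equivalently for infinitely many $n$, if and only if $X$ is $j$-exact for all $j$.
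\end{theorem}

Part (2) concerns arbitrary d-critical locus structures on the scheme $\Hilb^n(X)$. They are not assumed to be natural or to come from derived geometry.

Every local surface satisfies the criterion. For every projective rational surface $S$, in any characteristic, the charts on $\Hilb^n(\omega_S)$ can all be taken to be copies of the chart on $\Hilb^n(\A^3)$ (Theorem~\ref{thm:local}). This contains the existence theorem of \cite{KS20}. A projective Calabi-Yau threefold satisfies the criterion if and only if its height is infinite (Theorem~\ref{thm:height}). For the Fermat quintic in characteristic $p\neq5$, this means $p\not\equiv1\pmod 5$.

The exponents in Theorem~\ref{thm:main} are not optimized, and we do not determine the smallest $n$ at which existence fails. We also do not discuss orientations or motivic invariants.

\subsection{Outline of the paper}
Section 2 collects what we need about d-critical loci and the Cartier operator. In Section 3 we construct d-critical locus structures by a trace formula and prove Theorem~\ref{thm:main}(1). In Section 4 we go the other way and prove Theorem~\ref{thm:main}(2). Section 5 treats projective threefolds.

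\subsection{Notations}
The field $k$ is algebraically closed, and $X$ is a smooth connected quasi-projective threefold over $k$. Points are closed points, and unadorned tensor products are over $k$. For a smooth surface $S$, the total space of its canonical bundle is $\omega_S$. If $q$ is a power of the characteristic, $\fm^{[q]}$ is the ideal generated by the $q$th powers of the elements of $\fm$.

\section{Background}

\subsection{D-critical loci}
Write a finitely generated $k$-algebra as $B=P/I$ with $P$ smooth, and put
\[
\cS(B)=\{f\in P: df\in I\Omega^1_P\}/I^2,\qquad \cH(B)=\cS(B)\cap I/I^2 .
\]
Two lifts $P\to P'/I'^2$ of a homomorphism $B\to B'=P'/I'$ differ by a derivation into $I'/I'^2$, which kills any $f$ with $df\in I\Omega_P^1$. So $\cS(B)$ and the finite $B$-module $\cH(B)$ are independent of the presentation and functorial in $B$. The same definitions apply to local rings and, using power series, to their completions. On a scheme $Y$ of finite type we obtain the sheaf $\cS_Y$ of \cite[Theorem 2.1]{Joy15} and subsheaves $\cH_Y\subset\cS^0_Y\subset\cS_Y$, where $\cS_Y^0$ consists of the sections vanishing on $Y_{red}$.

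\begin{definition}[{\cite[Definition 2.5]{Joy15}}]
A \emph{critical chart} for $s\in H^0(\cS_Y)$ identifies a Zariski open subset of $Y$ with $\{df=0\}$, where $f$ is a regular function on a smooth scheme and $f$ represents $s$. A \emph{d-critical locus structure} is a section $s\in H^0(\cS^0_Y)$ whose critical charts cover $Y$.
\end{definition}

Joyce excludes characteristic $2$, but we use the same definition there. The following is a formal version of \cite[Proposition 2.7]{Joy15}.

\begin{lemma}\label{lem:formal}
Let $s\in H^0(\cS_Y)$ and $\widehat\cO_{Y,y}=k[[t_1,\dots,t_m]]/I$. Suppose that $I$ is generated by the partial derivatives of some representative $f$ of $s$. Then the same holds for every representative in a minimal presentation, and $s$ has a critical chart around $y$.
\end{lemma}

\begin{proof}
Choose coordinates with $I=(I_0,t_{e+1},\dots,t_m)$, where $I_0\subset k[[t_1,\dots,t_e]]$ lies in the square of the maximal ideal $\fm$. The Hessian is symmetric, so $\partial_if$ has no linear term for $i\le e$. The other $m-e$ partial derivatives therefore have independent linear terms. Hence, when an element of $I_0$ is written as $\sum h_i\partial_if$, the $h_i$ with $i>e$ are not units. Setting $t_{e+1}=\dots=t_m=0$, we find that the partial derivatives of $f(t_1,\dots,t_e,0)$ generate $I_0/\fm I_0$. Adding an element of $I_0^2$ does not affect this, so Nakayama's lemma gives the first claim. For the second, embed a neighborhood of $y$ in a smooth scheme of dimension $e$ and take any algebraic representative of $s$.
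\end{proof}

If $C$ is a finite dimensional algebra and $T$ is finitely generated, reducing a representative modulo the equations of $T$ gives a natural map
\begin{equation}\label{eq:rel}
\cS(C\otimes T)\to\cS(C)\otimes T.
\end{equation}
In particular, for a family of maps $\Spec C\to Y$ parametrized by a variety, the pullback of $s$ is a regular function of the parameter with values in the vector space $\cS(C)$.

\subsection{Construction of $\Hilb^n(\A^3)$}
Consider triples $(\mx,\my,\mz)$ of $n\times n$ matrices together with a cyclic vector. The group $GL_n$ acts freely on them, and the quotient is a smooth variety $\NHilb^n(\A^3)$. The subscheme where the three matrices commute is $\Hilb^n(\A^3)$. The entries of the commutators are the partial derivatives of $W=\tr([\mx,\my]\mz)$, so $\Hilb^n(\A^3)=\{dW=0\}$ in any characteristic. We call this the \emph{standard chart}.

\subsection{The Cartier operator and Witt vectors}\label{subsec:witt}
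Let $k$ have characteristic $p$ and put $q=p^j$. The Cartier operator maps closed forms onto all forms. Its kernel consists of the exact forms, and $\cC(a^p\dlog b\wedge\dlog c)=a\dlog b\wedge\dlog c$.

Let $\Wt_j(R)$ be the ring of Witt vectors of length $j$ over a $k$-algebra $R$, with Frobenius $F$, shift $V$ and Teichm\"uller map $[\cdot]$. Since $FV=p$, the rule
\[
c*a=[c^p]\,a=(c^pa_0,c^{p^2}a_1,\dots,c^qa_{j-1})
\]
makes $\Wt_j(R)/F:=\Wt_j(R)/F\Wt_j(R)$ an $R$-module. Let $\cO_X$ act on differential forms through $q$th powers. We use two standard facts; see \cite[Section 3]{GK03}. First, Serre's map $D(a)=\sum_i a_i^{p^{j-1-i}-1}da_i$ identifies $\Wt_j\cO_X/F$ with a locally free submodule $B_j\Omega_X^1$ of $\Omega_X^1$. Second, there is an isomorphism
\begin{equation}\label{eq:duality}
\Omega_X^2/Z_j\Omega_X^2\simeq\mathcal Hom_{\cO_X}(\Wt_j\cO_X/F,\,K_X),\qquad \eta\mapsto\Theta_\eta,\quad\Theta_\eta(a)=\cC^j(Da\wedge\eta),
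\end{equation}
where the canonical bundle $K_X$ has its usual module structure. Since $\cC$ kills exact forms,
\begin{equation}\label{eq:last}
\Theta_\eta(0,\dots,0,b)=-\cC^j(b\,d\eta).
\end{equation}

Finally, let $\AH(t)=1+t+\cdots\in\mathbb F_p[[t]]$ be the Artin-Hasse series. The map $a\mapsto\prod_i\AH(a_it^{p^i})$ is a homomorphism from the additive group of Witt vectors to $1+tR[[t]]$.

\section{D-critical Locus Structure on $\Hilb^n(X)$}

We begin with a formula which replaces the coordinate computations of \cite{KS20}. It is an analogue for representation schemes of Quillen's description of cyclic homology by algebra extensions \cite{Qui89}. The link between exact Calabi-Yau structures and potentials is familiar from \cite{VdB15,Dav12}.

\begin{lemma}\label{lem:trace}
Let $A$ be a commutative algebra over $B=P/I$, acting on a free $B$-module of rank $n$. For $a\in A$, let $\tilde a$ be a lift of its matrix to $P$. Then
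\[
g(a\,db\wedge dc)=\tr(\tilde a[\tilde b,\tilde c])
\]
defines a $B$-linear map $g:\Omega^2_{A/B}\to\cH(B)$. It kills exact forms, is independent of the basis, and commutes with base change.
\end{lemma}

\begin{proof}
All commutators of lifts have entries in $I$, and $\tr(\tilde a[\tilde b,\tilde c])$ is cyclically symmetric. So modulo $I^2$ it does not depend on the lifts, and its differential lies in $I\Omega_P^1$. It is $B$-trilinear, it vanishes for $b=c$ and for $a=1$, and
\[
\tr(\tilde a[\tilde b\tilde b',\tilde c])=\tr(\tilde a\tilde b[\tilde b',\tilde c])+\tr(\tilde b'\tilde a[\tilde b,\tilde c]).
\]
Hence it is defined on $\Omega^2_{A/B}$ and kills exact forms. A change of basis lifts to an invertible matrix over $P/I^2$. Compatibility with base change is clear.
\end{proof}

We apply this to the structure sheaf of the universal subscheme $\cQ$. A $2$-form $\eta$ on an open set $U\subset X$ then gives a section $g(\eta)$ of $\cH$ over $\Hilb^n(U)$.

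\begin{proposition}\label{prop:nondeg}
Let $s$ be a section of $\cH$ near a point $Q\in\Hilb^n(X)$ with maximal ideal $\fn$. Suppose that $s\equiv g(\eta)$ modulo $\fn^2\cH$, where $d\eta$ vanishes at no point of $Q$. Then $s$ has a critical chart around $Q$.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:formal}. An element of $\fn^2\cH$ has a representative whose partial derivatives lie in $(t_1,\dots,t_m)I$, so we may ignore such elements. Choose formal coordinates at each point of $Q$. The completion of $\Hilb^n(X)$ at $Q$ is a product over these points, and $g(\eta)$ is the sum of their contributions. So we may assume that $Q$ is supported at the origin of $\A^3$. Functions vanishing to order $2n$ act on $\cO_\cQ$ by matrices with entries in $\fn^2$. We may therefore assume that
\[
\eta=a\,dy\wedge dz+b\,dz\wedge dx+c\,dx\wedge dy
\]
with $a,b,c$ polynomials.

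Order the factors of each monomial in any way. Then $g(\eta)$ is represented by the invariant function
\[
f=\tr\bigl(a(\mx,\my,\mz)[\my,\mz]+b(\mx,\my,\mz)[\mz,\mx]+c(\mx,\my,\mz)[\mx,\my]\bigr).
\]
On the space of all triples of matrices, the Jacobian ideal of $f$ is contained in the ideal of commutators. The lowest term of $f$ is $(a_x+b_y+c_z)(0)\,W$, with nonzero coefficient. By Nakayama's lemma the two ideals agree near the zero triple. The set where they differ is closed and $GL_n$-invariant, so it contains no commuting nilpotent triple. Hence $\{df=0\}=\Hilb^n(\A^3)$ near $Q$ in $\NHilb^n(\A^3)$.
\end{proof}

A form $\eta$ of this kind exists near any finite set. So $\Hilb^n(X)$ is always Zariski locally a critical locus, and the only question is whether the charts can be made compatible.

\begin{theorem}\label{thm:local}
Let $k$ have any characteristic. If $\eta$ is a $2$-form on $X$ with $d\eta$ nowhere zero, then $g(\eta)$ is a d-critical locus structure on $\Hilb^n(X)$ for all $n$. This applies to $X=\omega_S$ for every smooth quasi-projective surface $S$. If $S$ is projective and rational, then $\Hilb^n(\omega_S)$ is covered by critical charts isomorphic to the standard chart.
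\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:nondeg}. On $\omega_S$ take the tautological form, given locally by $\eta=z\,dx\wedge dy$. Over an open subset $\A^2\subset S$ we have $\omega_S=\A^3$, and there $g(\eta)$ is represented by $W$. So it suffices to show that every finite subset $\Sigma$ of a projective rational surface lies in an open $\A^2$.

For $\mathbb P^2$, remove a line missing $\Sigma$. For a Hirzebruch surface, remove a fiber missing $\Sigma$, and then a constant section of the remaining $\A^1\times\mathbb P^1$ missing $\Sigma$. Every other case is obtained from these by blowing up points. Let $S'\to S$ be the blowup of $o$, and let $\Sigma\subset S'$. By induction some $\A^2\subset S$ contains $o$ and the image of $\Sigma$. Choose affine coordinates $x,y$ centered at $o$ such that the strict transform of $\{x=0\}$ misses $\Sigma$. Then $\Sigma\subset\Spec k[x,y/x]\subset S'$.
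\end{proof}

Closed forms on $\mathbb C^3$ are exact. So for the surfaces of \cite{KS20} over $\mathbb C$, this is the structure constructed there, up to the normalization of the $3$-form.

\begin{lemma}\label{lem:Zj}
In characteristic $p$, let $\eta$ be a section of $Z_j\Omega^2_X$ over $U$. If $n<q=p^j$, then $g(\eta)=0$ on $\Hilb^n(U)$.
\end{lemma}

\begin{proof}
Let $B=P/I$ be the local ring of $\Hilb^n(U)$ at $Q$, and work in the semilocal ring of $X$ along $Q$. Its units generate it additively. By induction on $j$, using the Cartier operator, $\eta$ is a sum of forms
\[
a^{m}\,da\wedge\dlog b\quad(m\ge0)\qquad\text{and}\qquad a^q\dlog b\wedge\dlog c
\]
with $a,b,c$ units.

For the first kind, work over $P/I^2$ and put $\delta=\tilde b^{-1}\tilde a\tilde b-\tilde a$. The value of $g$ is $\tr(\tilde a^m\delta)$. Since $\delta$ has entries in $I$,
\[
\det(1-t\tilde a)=\det(1-t(\tilde a+\delta))=\det(1-t\tilde a)\Bigl(1-\sum_{m\ge0}t^{m+1}\tr(\tilde a^m\delta)\Bigr).
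\]
So all these traces vanish.

For the second kind, the Cayley-Hamilton theorem writes $1\in\cO_\cQ$ as a $B$-linear combination of $b,\dots,b^n$. It is therefore enough to treat $a^qb^i\dlog b\wedge\dlog c$ with $1\le i\le n$. Write $i=p^ei'$ with $p\nmid i'$, so that $e<j$, and put $h=a^{q/p^e}b^{i'}$. Then $i'a^qb^i\dlog b=h^{p^e-1}dh$, and we are back to the first kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\eta$ be a section of $\Omega^2_X/Z_j\Omega_X^2$ with $d\eta$ nowhere zero. The sheaf $Z_j\Omega_X^2$ is coherent for the action through $q$th powers, so $\eta$ lifts to a $2$-form $\eta_U$ on each affine open $U$. The sets $\Hilb^n(U)$ cover $\Hilb^n(X)$. The sections $g(\eta_U)$ glue by Lemma~\ref{lem:Zj}, and Proposition~\ref{prop:nondeg} supplies the charts.
\end{proof}

When $n$ is less than the characteristic, no exactness is needed. The same argument recovers the known existence theorem in characteristic zero.

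\begin{proposition}\label{prop:small}
If $X$ has a nowhere vanishing $3$-form $\Omega$ and $n!\ne0$ in $k$, then $\Hilb^n(X)$ has a d-critical locus structure.
\end{proposition}

\begin{proof}
Given $Q$, call a triple of functions $(x,y,z)$ \emph{adapted} if it defines an \'etale map from a neighborhood of $Q$ to $\A^3$ which embeds $Q$. Over a small neighborhood $\Spec B$ of $Q$ in $\Hilb^n(X)$, it identifies the completions of $X_B$ and $\A^3_B$ along $\cQ$. For a function $\ell$, let $\chi_\ell$ be the characteristic polynomial of $\ell$ on $\cO_\cQ$, evaluated at $\ell$. It vanishes on $\cQ$, so $g(\chi_\ell\Omega^2)=0$. Here all forms are relative to $B$.

On polynomial $3$-forms, define a $B$-linear map $\gamma$ to $\cH(B)$ by
\[
\gamma(\chi_x\Omega^3)=0,\qquad\gamma(x^idx\wedge\beta)=\frac{g(x^{i+1}\beta)}{i+1}\quad(0\le i<n,\ \beta\in\Omega^2_{B[y,z]/B}).
\]
It also kills $\chi_y\Omega^3$ and $\chi_z\Omega^3$. We claim that $\gamma(d\eta)=g(\eta)$ for all $\eta$. Both sides vanish on exact forms, on $\chi_x\,dx\wedge\Omega^1$ and on $\chi_y\,dy\wedge\Omega^1$. Modulo these, division by $\chi_y$ and integration in $y$ bring any $\eta$ into $dx\wedge\Omega^1$. Division by $\chi_x$ and integration in $x$ then make it a sum of forms $x^{i+1}\beta$ as above, for which the claim is the definition.

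A map satisfying $\gamma\circ d=g$ is determined by its vanishing on any one of $\chi_x\Omega^3$, $\chi_y\Omega^3$, $\chi_z\Omega^3$. So $\gamma$ is unchanged by linear changes of coordinates fixing $x$, and hence kills $\chi_\ell\Omega^3$ for every linear form $\ell$. These $\chi_\ell$ cut out $\cQ$ as a set. Thus $\gamma$ kills a power of the ideal of $\cQ$, and extends by continuity to forms on $X_B$ near $\cQ$. By uniqueness, two adapted triples with a common entry give the same $\gamma$. Any two adapted triples at $Q$ are joined by a chain
\[
(x,y,z),\ (x,y'',z''),\ (x',y'',z''),\ (x',y',z')
\]
with $y'',z''$ general. So the sections $\gamma(\Omega)$ glue.

Modulo $\fn^2\cH$, the section $\gamma(\Omega)$ depends only on finite jets of $\Omega$ at the points of $Q$. Center the coordinates at one of these points. The jet there has the form $d\eta+(xyz)^n\Omega'$. At that point $x^n$ lies in the ideal generated by $\chi_x$ and $\fn$, and likewise for $y$ and $z$. So the second term contributes an element of $\fn^2\cH$, and Proposition~\ref{prop:nondeg} applies.
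\end{proof}

\section{Differential forms from $(\Hilb^n(X),s)$}

In this section we prove Theorem~\ref{thm:main}(2). Put
\[
q=p^j,\qquad M=p^3q^2,\qquad r=4qM^2,\qquad N=2qM,
\]
and let $s$ be a d-critical locus structure on $\Hilb^n(X)$ with $n\ge p^{15j+21}$. We first use $s$ to attach a class to each family of modules supported at a point. We then evaluate this class on families built from Witt vectors. The result is a homomorphism $\Wt_j\cO_X/F\to K_X$, which gives the required form by \eqref{eq:duality}.

\subsection{From subschemes to modules}
For a point $o\in X$ put $\fa_o=\fm_o^{[M]}$ and $J_o=\fa_o^N$. Then $J_o/\fa_oJ_o$ is free over $\cO_X/\fa_o$ of rank $\rho=\binom{N+2}2>r$. If $u,v,w$ are local coordinates at $o$, a basis is given by the monomials of degree $N$ in $u^M,v^M,w^M$. The colength $\ell=M^3\binom{N+2}3$ of $J_o$ satisfies $\ell+r\le8q^3M^6\le n$. Fix a point $o_0$ and a subscheme $Q_0$ of length $n-\ell-r$ supported there. From now on $o\neq o_0$.

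Let $C$ be a finite dimensional local $k$-algebra. A \emph{family over $C$} will mean a module $G$ over $(\cO_X/\fa_o)\otimes C$ which is free of rank at most $r$ over $C$. Add copies of $(\cO_X/\fm_o)\otimes C$ to obtain a family $G^+$ of rank $r$, and choose a surjection $\pi:J_o\otimes C\to G^+$. The subscheme defined by $\ker\pi$, together with $Q_0$, is a $C$-point of $\Hilb^n(X)$. Let $\sigma(G)\in\cS(C)$ be the pullback of $s$.

\begin{lemma}\label{lem:sigma}
The class $\sigma(G)$ is independent of $\pi$. Hence it depends only on the isomorphism class of $G$ and commutes with base change. If $0\to G'\to G\to G''\to0$ is an exact sequence of families, then $\sigma(G)=\sigma(G'\oplus G'')$.
\end{lemma}

\begin{proof}
The homomorphisms $\pi$ form the vector space $(G^+)^{\rho}$. Those which are not surjective have codimension at least $\rho-r+1\ge2$. By \eqref{eq:rel}, the pullback of $s$ is a regular function on the set of surjections, so it extends to a polynomial. This polynomial is invariant under scaling $\pi$, hence constant.

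For the last claim, split the sequence over $C$ and multiply the off-diagonal blocks of the action by $t\in\A^1$. This gives families $G_t$ with $G_t\simeq G$ for $t\ne0$ and $G_0=G'\oplus G''$. Choosing $\pi$ to send $r$ of the monomials to a fixed basis shows that $\sigma(G_t)$ is regular in $t$.
\end{proof}

The critical charts of $s$ are used only in the next lemma. Let $B'=k[\epsilon_1,\epsilon_2,\epsilon_3]/(\epsilon_1,\epsilon_2,\epsilon_3)^2$, and let $\mu:\cS(B')\to k$ be the coefficient of $\epsilon_1\epsilon_2\epsilon_3$. Given local coordinates $u,v,w$ at $o$, put
\[
G_o=(\cO_{X,o}\otimes B')/(u^2-\epsilon_1v,\ v^2-\epsilon_2w,\ w^2-\epsilon_3u,\ uv,\ vw,\ wu).
\]
It is free over $B'$ with basis $1,u,v,w$.

\begin{lemma}\label{lem:four}
Let $Q$ be a subscheme of length $n-4$ not containing $o$. Then $\mu$ is nonzero on the pullback of $s$ to the $B'$-point $\Spec G_o\sqcup Q$.
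\end{lemma}

\begin{proof}
Take a minimal presentation of the completed local ring at $\Spec(\cO_X/\fm_o^2)\sqcup Q$, with ideal $I$. Let $f$ represent $s$. By Lemma~\ref{lem:formal} its partial derivatives generate $I$. View tangent vectors as constant vector fields and put $\tau(\xi,\xi',\xi'')=(\xi\xi'\xi''f)(0)$. Call $\xi,\xi'$ \emph{compatible} if they are the two first order directions of a deformation over $k[\epsilon,\epsilon']/(\epsilon^2,\epsilon'^2)$. This means that $(\xi\xi'h)(0)=0$ for all $h\in I$, or equivalently that $\tau(\xi,\xi',\cdot)=0$.

Write $(e_1,e_2,e_3)=(u,v,w)$. The tangent space is the sum of $T_Q\Hilb^{n-4}(X)$ and $\operatorname{Hom}(\fm_o^2/\fm_o^3,\fm_o/\fm_o^2)$. The second summand has a basis $\xi_{ab}^c$, $a\le b$, where $\xi_{ab}^c$ sends $e_ae_b$ to $e_c$ and the other monomials to $0$. Give it the weight $\delta_a+\delta_b-\delta_c\in\mathbb Z^3$, where the $\delta_a$ are the standard basis. We must show that $\tau(\xi_{11}^2,\xi_{22}^3,\xi_{33}^1)\ne0$.

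The vectors $\xi_{11}^2$ and $\xi_{22}^3$ are not compatible, since in such a deformation $(u^2)v-u(uv)$ would have coefficient $\epsilon\epsilon'$ on $w$. It therefore suffices to span the tangent space by $\xi_{33}^1$ and vectors compatible with at least one of $\xi_{11}^2,\xi_{22}^3$. Vectors in $T_Q\Hilb^{n-4}(X)$ are compatible with both.

Two vectors $\xi,\xi'$ of the second summand are compatible if the product $\epsilon\xi+\epsilon'\xi'$ on the span of $u,v,w$ is associative. The coefficient of $e_d$ in $(e_ae_b)e_c-e_a(e_be_c)$ has weight $\delta_a+\delta_b+\delta_c-\delta_d$, and it vanishes if $a=c$. So two weight vectors are compatible unless the sum of their weights has all entries in $[-1,2]$. The weights of $\xi_{11}^2$ and $\xi_{22}^3$ are $(2,-1,0)$ and $(0,2,-1)$. This leaves only the weight $(-1,0,2)$, which is that of $\xi_{33}^1$, and the weight $(0,0,1)$. The latter weight space is spanned by
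\[
\xi_{33}^3,\qquad\xi_{13}^1+\xi_{23}^2,\qquad\xi_{23}^2+\xi_{33}^3 .
\]
The first two are compatible with $\xi_{11}^2$, because $(u^2)w=u(uw)$ in both cases. The third is compatible with $\xi_{22}^3$, because $(v^2)w=v(vw)$ and $(v^2)u=v(vu)$. By weight, there is nothing else to check.
\end{proof}

Let $P_r$ be the polynomial ring in the entries of three $r\times r$ matrices $\mathsf u,\mathsf v,\mathsf w$, with its $\mathbb Z^3$-grading. Let $I_r$ be generated by the entries of the commutators and all monomials of degree $M$. Letting $u,v,w$ act by these matrices gives a family over $P_r/I_r$. Choose $f_o\in P_r$ representing its class $\sigma$.

\begin{proposition}\label{prop:kappa}
The part of $f_o$ of degree $(1,1,1)$ is $\kappa\tr(\mathsf u[\mathsf v,\mathsf w])$ for some $\kappa\ne0$.
\end{proposition}

\begin{proof}
This part is $GL_r$-invariant, by Lemma~\ref{lem:sigma} and because $I_r^2$ begins in degree $4$. A multilinear invariant of matrices is a combination of products of traces in every characteristic \cite{DP76}. Our invariant vanishes on commuting triples, since its partial derivatives lie in $I_r$. Evaluating on diagonal matrix units shows that it has the stated form for some $\kappa$.

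Now $G_o$ is an extension of $(\cO_X/\fm_o)\otimes B'$ by the span of $u,v,w$. On this span the coordinates act by $\epsilon_1E_{21},\epsilon_2E_{32},\epsilon_3E_{13}$, where the $E_{ab}$ are matrix units. Lemma~\ref{lem:sigma} gives $\mu(\sigma(G_o))=-\kappa$. To apply Lemma~\ref{lem:four}, we move the rest of the subscheme away from $o$.

Choose a neighborhood $U\not\ni o_0$ on which $u,v,w$ are \'etale coordinates with $o$ as their only common zero. Let $Y\subset U$ be the curve $v=w=0$. For $t\in Y$, let $m_0,m_1,\dots$ be the monomials of degree $N$ in $(u-u(t))^M,v^M,w^M$, with $m_0=(u-u(t))^{MN}$. Let $J'_t$ be the kernel of the map $J_t\to(\cO_X/\fm_t)^{r-4}$ which sends $m_1,\dots,m_{r-4}$ to a basis and the other $m_i$ to zero. Together with $Q_0$, these ideals define a flat family of subschemes $Q'_t$ of length $n-4$.

For every $t$, the image of $J_t'$ in $\cO_{X,o}/(v^M,w^M)$ is freely generated by $m_0$. Sending $m_0$ to $1$ gives a family of surjections $J_t'\otimes B'\to G_o$. Their kernels, with $Q_0$, form a family of $B'$-points of $\Hilb^n(X)$ over $Y$. Applying $\mu$ to the pullback of $s$ gives a regular function $e(t)$. At $t=o$ the kernel is that of a surjection $J_o\otimes B'\to G_o^+$, so $e(o)=-\kappa$. At $t\neq o$ the $B'$-point is $\Spec G_o\sqcup Q'_t$.

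For $o'\in U$ with $o'\neq t$, define $e(o',t)$ in the same way from $\Spec G_{o'}\sqcup Q'_t$, using translated coordinates. By Lemma~\ref{lem:four}, this is an invertible function on the complement of a curve in the smooth fourfold $U\times Y$. So it extends to an invertible function on $U\times Y$. Since $e(t)=e(o,t)$ for $t\neq o$, we get $e(o)\ne0$.
\end{proof}

\subsection{A test family}
Our test family is a truncation of the universal representation of a McKay quiver. Let $L=(\mathbb Z/M)^2$. From each $l\in L$ draw edges $x_l,y_l,z_l$ to $l+(1,0)$, $l+(0,1)$, $l-(1,1)$ respectively. These edges triangulate the torus $\mathbb R^2/M\mathbb Z^2$.

Let $P=k[x_l,y_l,z_l]_{l\in L}$, with its $\mathbb Z^3$-grading. Let $\mx$ be the endomorphism of $P^L$ with $\mx e_l=x_le_{l+(1,0)}$, and define $\my,\mz$ similarly. Let $I$ be generated by the entries of their commutators and by the monomials having one of the three degrees greater than $q$. Put
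\[
B=P/I,\qquad E=B^L,\qquad A_0=k[x,y,z]/(x^{q+1},y^{q+1},z^{q+1}).
\]
The three matrices make $E$ an $A_0$-module.

A monomial of $P$ is a $1$-chain on the torus. It is a cycle exactly when it is invariant under the action of $(k^*)^L$ on $P$ induced by rescaling the $e_l$. A subgraph with fewer than $M$ edges lifts to $\mathbb R^2$. A cycle $c$ on such a subgraph thus lifts to the boundary of a unique finite $2$-chain. Fix a triangle of the torus, and let $\nu(c)$ be its coefficient in the image of this $2$-chain. This integer is independent of the lift, and it is additive on the cycles of any one such subgraph. The lifting also shows that a monomial cycle of total degree less than $M$ has degree $(i,i,i)$ for some $i$.

For $0\le i\le q$, let $\lambda_i:P\to k$ be the linear map which equals $\nu$ on monomial cycles of degree $(i,i,i)$ and is zero on all other monomials.

\begin{lemma}\label{lem:lambda}
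We have $\lambda_i(I^2)=0$ and $\lambda_q\bigl(\tr((\mx\my\mz)^{q-1}\mx[\my,\mz])\bigr)=\pm1$.
\end{lemma}

\begin{proof}
In degree $(i,i,i)$, the ideal $I^2$ is spanned by products $m(m_1-m_1')(m_2-m_2')$, where $m$ is a monomial and $m_a,m_a'$ are paths of length two with the same endpoints. Either none or all of the four resulting monomials are cycles. Together they involve at most $3q+4<M$ edges, so additivity of $\nu$ gives the first claim.

The matrices $\mx\my\mz$ and $\mx\mz\my$ are diagonal. Their entries $t_l,t_l'$ run exactly once through the boundaries of the triangles, suitably oriented. The trace is $\sum_lt_l^{q-1}(t_l-t_l')$, and $\lambda_q$ sends it to $\sum_l(\nu(t_l)-\nu(t'_l))=\pm1$.
\end{proof}

Let $T$ be either $k$ or $k[c_1,c_2,c_3]/(c_1^q,c_2^q,c_3^q)$. Put $R=\widehat\cO_{X,o}\otimes T$ and $A=A_0\otimes T$. Suppose that the images of $\phi_1,\phi_2,\phi_3\in R\otimes A_0$ in $\widehat\cO_{X,o}$ generate an ideal of colength $d$, with $1\le d\le4q$. These images form a regular sequence, so
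\[
\langle\phi_1,\phi_2,\phi_3\rangle:=(R\otimes A_0)/(\phi_1,\phi_2,\phi_3)
\]
is free of rank $d$ over $A$. It is killed by $\fa_o$. Indeed, for $a\in\fm_o$ the element $a^{p^2q}$ lies in the ideal generated by $\fm_A$, because $d\le p^2q$, and $\fm_A^{[pq]}=0$.

If $\Gamma$ is a direct sum of such modules, of total rank at most $4q$, then $\Gamma\otimes_{A_0}E$ is a family over $B\otimes T$. Using \eqref{eq:rel}, we define
\[
\psi(\Gamma)=\lambda_q\bigl(\sigma(\Gamma\otimes_{A_0}E)\bigr)\in T.
\]
The class $\sigma$ need not be additive, but $\psi$ is.

\begin{proposition}\label{prop:psi}
The following hold whenever the ranks involved are at most $4q$.
\begin{enumerate}
\item $\psi(\Gamma_1\oplus\Gamma_2)=\psi(\Gamma_1)+\psi(\Gamma_2)$.
\item $\psi\langle\phi_1\phi_1',\phi_2,\phi_3\rangle=\psi\langle\phi_1,\phi_2,\phi_3\rangle+\psi\langle\phi'_1,\phi_2,\phi_3\rangle$, and similarly in the other entries.
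\item Substituting $cx$ for $x$ in the $\phi_i$, with $c\in T$, multiplies $\psi$ by $c^q$. The same holds for $y$ and $z$. In particular $\psi=0$ if one of $x,y,z$ does not occur.
\item For $u,v,w\in R$ and $b\in R^*$,
\[
\psi\langle u-bx,v-y,w-z\rangle=\psi\langle u-x,v-by,w-z\rangle=\psi\langle u-x,v-y,w-bz\rangle .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Over $B\otimes B\otimes T$, form the sum of $\Gamma_1\otimes_{A_0}E$ taken on the first copy of $B$ and $\Gamma_2\otimes_{A_0}E$ taken on the second. Represent its class by $f\in P\otimes P\otimes T$. Rescaling the basis in either copy of $E$ does not change the isomorphism class of the family. So we may take $f$ to be a combination of tensors $m_1\otimes m_2$ of monomial cycles.

Now $\psi(\Gamma_1\oplus\Gamma_2)$ is obtained by applying $m_1\otimes m_2\mapsto\nu(m_1)+\nu(m_2)$ to the terms of $f$ of total degree $(q,q,q)$. By symmetry, it suffices to show that the summands $\nu(m_1)$ contribute $\psi(\Gamma_1)$. Send the second copy of $B$ to $A_0$ by $x_l,y_l,z_l\mapsto x,y,z$, and let $\bar f\in\cS(B)\otimes A$ be the image of $f$. The contribution in question is
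\[
\sum_{i=0}^q\lambda_i\bigl(\text{coefficient of }(xyz)^{q-i}\text{ in }\bar f\,\bigr).
\]
So it is enough to show that $\bar f$ is the image of $\sigma(\Gamma_1\otimes_{A_0}E)$ in $\cS(B)\otimes T\subset\cS(B)\otimes A$.

After this base change, the second copy of $E$ is $A_0\otimes k[L]$, where $x,y,z$ act as themselves times elements of $L$. Since $L$ is a $p$-group, this module has a filtration with $M^2$ quotients equal to $A_0$. By Lemma~\ref{lem:sigma}, we may replace the second summand of our family by $\Gamma_2^{\oplus M^2}$. Give each of these copies its own base ring $A$. We see that $\bar f$ is the image, under multiplication, of an element of $\cS(B)\otimes T\otimes A^{\otimes M^2}$ which is invariant under cyclic permutation of the last $M^2$ factors.

The cyclic invariants in $A^{\otimes M^2}$ are spanned by orbit sums of tensors of monomials. Multiplication kills the sum over a nontrivial orbit, whose size is divisible by $p$. It also kills $m^{\otimes M^2}$ for every monomial $m\ne1$. So on invariants it agrees with the augmentation to $k$. We may thus replace each copy of $\Gamma_2$ by the constant family $\Gamma_2\otimes_Ak$. This has a filtration with quotients $\cO_X/\fm_o$, so it can be dropped by Lemma~\ref{lem:sigma} and the definition of $\sigma$. This proves (1).

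(2) The module on the left is an extension of the two on the right. Apply Lemma~\ref{lem:sigma} and (1).

(3) The substitution amounts to base change along the endomorphism $x_l\mapsto cx_l$ of $B\otimes T$, and $\lambda_q$ has degree $q$ in the $x_l$. For the last claim take $c=0$.

(4) By (3) we may assume that $b\equiv1$ modulo the maximal ideal of $R$. Then $b^M=1$ in $R/\fa_oR$. So $e_l\mapsto b^{l_1-l_2}e_l$ is a well defined automorphism of $(R/\fa_oR)\otimes E$. It conjugates $(\mx,b\my,\mz)$ to $(b\mx,\my,\mz)$, so the first two families are isomorphic. For the third, use $e_l\mapsto b^{l_1}e_l$.
\end{proof}

\subsection{Construction of the form}
The next construction is modelled on the action of Witt vectors on the $K$-theory of nilpotent endomorphisms \cite{Wei81}, although it uses no $K$-theory. Let $\Lambda$ be the multiplicative group $1+tR[t]$ modulo $t^{q+1}$. We represent its elements by polynomials $h$ of degree at most $q$. For $u,v,w\in R$ whose images in $\widehat\cO_{X,o}$ generate an ideal of colength $1$ or $2$, put
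\[
\Psi_{u,v,w}(h)=\psi\langle u^qh(x/u),\,v-y,\,w-z\rangle .
\]

\begin{lemma}\label{lem:slots}
The map $\Psi_{u,v,w}:\Lambda\to T$ is a group homomorphism, and
\[
\Psi_{u,v,w}(h)=\psi\langle u-x,\,v^qh(y/v),\,w-z\rangle=\psi\langle u-x,\,v-y,\,w^qh(z/w)\rangle.
\]
\end{lemma}

\begin{proof}
Since $x^{q+1}=0$, we have $u^qh(x/u)\cdot u^qh'(x/u)=u^q\cdot u^q(hh')(x/u)$. So all three expressions are homomorphisms, by Proposition~\ref{prop:psi}(2) and (3). By (2), (3) and (4), they agree on $1-bt$ for $b\in R^*$.

It remains to see that these elements generate $\Lambda$. In the connected algebraic group $1+tk[t]$ modulo $t^{q+1}$, the polynomials with $q$ distinct roots form a dense open subset. So every $h\in\Lambda$ is a product of two elements whose reductions lie in this subset. By Hensel's lemma, each of these splits into factors $1-bt$ with $b\in R^*$.
\end{proof}

For $a\in\Wt_j(R)$, put
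\[
h_a(t)=\prod_{i=0}^{j-1}\AH(a_it^{p^{i+1}})\in\Lambda,\qquad\theta_{u,v,w}(a)=\Psi_{u,v,w}(h_a).
\]
The map $\theta_{u,v,w}$ is additive. Since $h_{Fa}$ is a $p$th power in $\Lambda$, it factors through the $R$-module $\Wt_j(R)/F$. Also $h_{c*a}(t)=h_a(ct)$. Proposition~\ref{prop:psi} and Lemma~\ref{lem:slots} now give
\begin{align}
\theta_{u,v,w}(c*a)&=c^q\,\theta_{u,v,w}(a)&&\text{for }c\in T,\label{eq:R1}\\
\theta_{u,v,w}(c*a)&=0&&\text{for }c\in(u,v,w),\label{eq:R2}\\
\theta_{uu',v,w}(u'*a)&=\theta_{u,v,w}(a).\label{eq:R3}
\end{align}
For \eqref{eq:R2}, when $c=u$ the first entry is $u^q$ times a unit, so $x$ can be removed. For $c=v,w$ use the other two expressions in Lemma~\ref{lem:slots}. In \eqref{eq:R3}, both $(u,v,w)$ and $(u',v,w)$ have colength $1$, and the first entry on the left is $u'^q\cdot u^qh_a(x/u)$.

Suppose in addition that $u'\equiv bu+c$ modulo $(v,w)$, where $b\in R$, $c\in T$ and $c^q=0$. The three rules give
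\begin{equation}\label{eq:change}
\theta_{u,v,w}(a)=\theta_{uu',v,w}(u'*a)=\theta_{uu',v,w}(bu*a)=\theta_{u',v,w}(b*a).
\end{equation}
By Lemma~\ref{lem:slots}, the same formula holds for a change of $v$ or of $w$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $T=k$ and local coordinates $u,v,w$ at $o$. Define
\[
\Theta_o(a)=\theta_{u,v,w}(a)^{1/q}\,du\wedge dv\wedge dw\in K_X|_o .
\]
This is additive in $a$, and $\Theta_o(b*a)=b(o)\Theta_o(a)$ by \eqref{eq:R1} and \eqref{eq:R2}. By \eqref{eq:change} it is unchanged when one coordinate is replaced. So it does not depend on the coordinates.

We next show that $\Theta_o(a)$ is regular in $o$. Let $U\not\ni o_0$ be an affine open set with \'etale coordinates $u,v,w$, and let $a\in\Wt_j(\cO(U))$. Put
\[
\varphi(o)=\theta_{u-u(o),\,v-v(o),\,w-w(o)}(a).
\]
As $o$ varies, the ideals $J_o$ and the modules used to define $\varphi(o)$ form flat families along the diagonal of $U\times U$. Locally on $U$ we can choose $\pi$ in the family, by sending $r$ of the monomials to a basis. So $\varphi$ is regular, by \eqref{eq:rel}.

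Now fix $o$, center the coordinates there, and restrict this family to $\Spec T$, where $T=\cO_X/\fm_o^{[q]}$ and $c_1,c_2,c_3$ are the classes of $u,v,w$. The moving ideal restricts to $J_o\otimes T$, because $c_i^M=0$. The $3qM^2$ added copies of the structure sheaf of the moving point restrict to
\[
\langle u-c_1,v-c_2,w-c_3\rangle^{\oplus3q}\otimes_{A_0}E.
\]
They contribute nothing to $\psi$, by Proposition~\ref{prop:psi}(1) and (3). So the image of $\varphi$ in $T$ is $\theta_{u-c_1,v-c_2,w-c_3}(a)$. Three applications of \eqref{eq:change} show that this is the constant $\varphi(o)$.

Thus $\varphi-\varphi(o)\in\fm_o^{[q]}$ for every $o\in U$. The monomials in $u,v,w$ with exponents less than $q$ form a basis of $\cO(U)$ over its subring of $q$th powers. Expanding $\varphi$ in this basis shows that it is a $q$th power in $\cO(U)$. Hence the $\Theta_o$ define an $\cO_X$-linear map $\Theta:\Wt_j\cO_X/F\to K_X$ on $X\setminus\{o_0\}$. Both sheaves are locally free, so $\Theta$ extends to $X$. By \eqref{eq:duality}, $\Theta=\Theta_\eta$ for a global section $\eta$ of $\Omega_X^2/Z_j\Omega^2_X$.

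It remains to show that $d\eta$ vanishes nowhere. Let $u,v,w$ be local coordinates at $o\ne o_0$, and take $a=(0,\dots,0,-(uvw)^{q-1})$. Then $h_a=1-(uvw)^{q-1}t^q$. Removing the factor $u^{q-1}$ from the first entry, we get
\[
\theta_{u,v,w}(a)=\psi\langle u-x^q(yz)^{q-1},\,v-y,\,w-z\rangle .
\]
The corresponding family is $E$, with $u,v,w$ acting by $(\mx\my\mz)^{q-1}\mx,\ \my,\ \mz$. Its class is represented by substituting these matrices, extended by zero, into $f_o$. The three matrices have degrees $(q,q-1,q-1)$, $(0,1,0)$ and $(0,0,1)$. So only the part of $f_o$ of degree $(1,1,1)$ contributes in degree $(q,q,q)$. Proposition~\ref{prop:kappa} and Lemma~\ref{lem:lambda} give $\theta_{u,v,w}(a)=\pm\kappa\ne0$.

On the other hand, write $d\eta=e\,du\wedge dv\wedge dw$. By \eqref{eq:last}, $\Theta_o(a)=e(o)^{1/q}\,du\wedge dv\wedge dw$. Hence $d\eta$ has no zero outside $o_0$. The zero locus of a section of a line bundle on a threefold cannot be a single point, so $d\eta$ has no zero at all.
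\end{proof}

\section{D-critical loci for projective Calabi-Yau threefolds}

In this section $X$ is projective and $k$ has characteristic $p$. We translate $j$-exactness into Witt vector cohomology.

\begin{proposition}\label{prop:proj}
The threefold $X$ is $j$-exact if and only if $K_X$ is trivial, $H^3(X,\Wt_j\cO_X)$ has length $j$, and $F$ acts on it by zero.
\end{proposition}

\begin{proof}
We may assume that $K_X$ is trivial. Put $H=H^3(X,\Wt_j\cO_X)$. By \eqref{eq:duality} and Serre duality, the global sections $\eta$ of $\Omega^2_X/Z_j\Omega_X^2$ correspond to the linear forms on $H^3(X,\Wt_j\cO_X/F)=H/FH$. The form $d\eta$ vanishes nowhere as soon as it is nonzero. By \eqref{eq:last}, this happens exactly when $\Theta_\eta$ is nonzero on the image of $V^{j-1}$. By Serre duality again, this means that the linear form is nonzero on $V^{j-1}H$. So $X$ is $j$-exact if and only if $V^{j-1}H\not\subset FH$.

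Each $V^iH/V^{i+1}H$ is a quotient of $H/VH=H^3(X,\cO_X)=k$. Hence $V^{j-1}H\ne0$ if and only if $H$ has length $j$. In that case every nonzero $V$-stable submodule contains $V^{j-1}H$. Since $FH$ is $V$-stable, the proposition follows.
\end{proof}

Suppose now that $X$ is Calabi-Yau in the strict sense, so that $K_X$ is trivial and $H^1(\cO_X)=H^2(\cO_X)=0$. Then $H^3(X,\Wt_j\cO_X)$ has length $j$ for all $j$. Let $h\in\{1,2,\dots,\infty\}$ be the height of its Artin-Mazur formal group \cite{AM77}. By \cite[Theorem 2.1]{GK03}, $h$ is the least $j$ for which $F$ is nonzero on $H^3(X,\Wt_j\cO_X)$.

\begin{theorem}\label{thm:height}
Let $X$ be a projective Calabi-Yau threefold of height $h$.
\begin{enumerate}
\item If $h=\infty$, then $\Hilb^n(X)$ has a d-critical locus structure for all $n$.
\item If $h<\infty$, then $\Hilb^n(X)$ has a d-critical locus structure for $n<\max(p,p^{h-1})$, and has none for $n\ge p^{15h+21}$.
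\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:proj}, $X$ is $j$-exact if and only if $j<h$. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:small}.
\end{proof}

\begin{corollary}
Let $X$ be the Fermat quintic threefold in characteristic $p\ne5$. If $p\not\equiv1\pmod5$, then $\Hilb^n(X)$ has a d-critical locus structure for all $n$. If $p\equiv1\pmod5$, it has one for $n<p$ and none for $n\ge p^{36}$.
\end{corollary}

\begin{proof}
By \cite[Theorem 5.1]{GK03}, the height is $1$ if $p\equiv1\pmod5$ and is infinite otherwise.
\end{proof}

\noindent
{\bf Remark.} The obstruction is not confined to projective threefolds. Let $X$ have height $1$, and let $U$ be the complement of an irreducible ample divisor. The only invertible functions on $U$ are constants, so every nowhere vanishing $3$-form on $U$ comes from $X$. Such a form is not killed by $\cC$, because $X$ is not $1$-exact. So the affine threefold $U$ is not $1$-exact either, and $\Hilb^n(U)$ has no d-critical locus structure for $n\ge p^{36}$.

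\begin{thebibliography}{99}

\bibitem{AM77} M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 87--131.

\bibitem{BBS13} K.~Behrend, J.~Bryan, and B.~Szendr\H{o}i, \emph{Motivic degree zero Donaldson-Thomas invariants}, Invent. Math. \textbf{192} (2013), 111--160.

\bibitem{BBBJ15} O.~Ben-Bassat, C.~Brav, V.~Bussi, and D.~Joyce, \emph{A `Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications}, Geom. Topol. \textbf{19} (2015), 1287--1359.

\bibitem{BBJ19} C.~Brav, V.~Bussi, and D.~Joyce, \emph{A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. \textbf{32} (2019), 399--443.

\bibitem{BD21} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi-Yau structures II: shifted Lagrangians in the moduli of objects}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No. 63.

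\bibitem{BJM19} V.~Bussi, D.~Joyce, and S.~Meinhardt, \emph{On motivic vanishing cycles of critical loci}, J. Algebraic Geom. \textbf{28} (2019), 405--438.

\bibitem{Dav12} B.~Davison, \emph{Superpotential algebras and manifolds}, Adv. Math. \textbf{231} (2012), 879--912.

\bibitem{DP76} C.~De~Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem{Fu25} J.~Fu, \emph{$(-1)$-Shifted Darboux theorem of derived schemes in characteristic $p>2$}, arXiv:2511.12584.

\bibitem{GK03} G.~van~der Geer and T.~Katsura, \emph{On the height of Calabi-Yau varieties in positive characteristic}, Doc. Math. \textbf{8} (2003), 97--113.

\bibitem{Joy15} D.~Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. \textbf{101} (2015), 289--367.

\bibitem{KS20} S.~Katz and Y.~Shi, \emph{D-critical locus structure on the Hilbert schemes of some local toric Calabi-Yau threefolds}, arXiv:2009.05529.

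\bibitem{KS22} S.~Katz and Y.~Shi, \emph{D-critical loci for length $n$ sheaves on local toric Calabi-Yau 3-folds}, Bull. Lond. Math. Soc. \textbf{54} (2022), 2101--2116.

\bibitem{PTVV13} T.~Pantev, B.~To\"en, M.~Vaqui\'e, and G.~Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 271--328.

\bibitem{Qui89} D.~Quillen, \emph{Cyclic cohomology and algebra extensions}, $K$-Theory \textbf{3} (1989), 205--246.

\bibitem{RS21} A.~T. Ricolfi and M.~Savvas, \emph{The d-critical structure on the Quot scheme of points of a Calabi-Yau 3-fold}, arXiv:2106.16133.

\bibitem{Tho00} R.~P. Thomas, \emph{A holomorphic Casson invariant for Calabi-Yau 3-folds, and bundles on $K3$ fibrations}, J. Differential Geom. \textbf{54} (2000), 367--438.

\bibitem{VdB15} M.~Van~den Bergh, \emph{Calabi-Yau algebras and superpotentials}, Selecta Math. (N.S.) \textbf{21} (2015), 555--603.

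\bibitem{Wei81} C.~Weibel, \emph{Mayer-Vietoris sequences and module structures on $NK_*$}, in Algebraic $K$-theory (Evanston, 1980), Lecture Notes in Math. 854, 466--493, Springer (1981).

\end{thebibliography}

\end{document}
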